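\documentclass[nofootinbib,prl,tightenlines,preprint,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Feedback, Update Order and the Capacity of Hubs in Attractor Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that the hubs of a scale-free Hopfield net can recognize
their portion of a stored pattern when the other nodes cannot. We determine
when this happens by a rigorous analysis of asynchronous retrieval on large
random networks with an arbitrary degree distribution. Under random updating
the hubs correct their errors only up to a number of patterns of order
$\langle k\rangle^{2}/\langle\sqrt{k}\rangle^{2}$, however large their own
degree. At higher loads they are locked by feedback from their neighbors, and
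we obtain their overlap in closed form. The same feedback makes them stable at
every load. Updating the hubs first raises their capacity to the order of
their degree, which is the best possible, up to a logarithmic factor.
\end{abstract}
\maketitle

Cooperative processes on heterogeneous networks are often dominated by a few
highly connected nodes \cite{AB}. For the Hopfield net \cite{Hopfield}, McGraw
and Menzinger \cite{MM} found numerically that the hubs of a scale-free
network keep and retrieve their bits at loads where the network as a whole
makes many errors (see also \cite{Stauffer,Torres}). They related this partial
recognition to the noise-to-signal ratio $\sqrt{(p-1)/K}$ of a node of degree
$K$ storing $p$ patterns, which suggests that such a node can handle of order
$K$ patterns. Equilibrium replica theory points the same way, with a retrieval
phase that expands without limit when $\langle k^{2}\rangle$ diverges
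\cite{PC} or the degree exponent $\gamma$ approaches 2 \cite{Kim}. The dynamics
is less well understood. Signal-to-noise and cavity methods give recursions
that advance step by step in time \cite{Zhang,Neri,KM,Metz}. Rigorous retrieval
theorems concern whole patterns on nearly regular graphs \cite{KP,LV}. For
power laws they require $\gamma>3$ and a mean degree growing with the size $N$,
and they reach $p\sim\langle k\rangle^{2}/(k_{\max}\ln N)$ \cite{LV}.

In this letter we find the capacity for partial recognition under asynchronous
updating, for any degree distribution and any number of sweeps. It differs
from both the signal-to-noise and the equilibrium predictions. A hub polarizes
its neighbors, and they return a field that favors its present state, right or
wrong. Like the signal, this field is proportional to $K$. Our main tool is an
inequality that bounds it from below by the energy of the network. Since the
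energy is monotone, the bound persists to arbitrarily late times.

The network is drawn uniformly from the simple graphs with a prescribed degree
sequence, whose distribution tends to $P(k)$, $1\leq k\leq k_{\max}$, as
$N\to\infty$. It stores $p\geq2$ independent unbiased patterns in the couplings
\begin{equation}
w_{ij}=a_{ij}\sum_{\mu=1}^{p}\xi_{i}^{\mu}\xi_{j}^{\mu},
\end{equation}
where $a_{ij}$ is the adjacency matrix. An update sets $x_{i}=\sgn h_{i}$, with
$h_{i}=\sum_{j}w_{ij}x_{j}$, and leaves $x_{i}$ unchanged if $h_{i}=0$. In
sweep $n$ every node is updated once, at an independent time uniform in
$(n-1,n)$. We call this \emph{random order}. We also consider a \emph{hubs-first}
schedule, in which the first sweep skips all nodes of degree at most
$k_{\min}$. Random order is the case $k_{\min}=0$.

Initially $x_{i}=\xi_{i}^{1}$ with probability $(1+m_{0})/2$, independently for
each node, where $0\leq m_{0}\leq1$. Let $m(K,t)$ be the $N\to\infty$ limit of
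the mean of $x_{i}\xi_{i}^{1}$ over nodes of degree $K$ after $t\geq1$ sweeps.
The converged value is $m(K,\infty)=\lim_{t\to\infty}m(K,t)$. The partial
overlaps of \cite{MM} are averages of this quantity over $K$. As there,
$m_{0}=1$ tests \emph{stability} and $m_{0}<1$ tests \emph{recognition}. The
degree distribution enters through
\begin{equation}
k_{*}=\frac{\langle k\rangle^{2}}{\langle\sqrt{k}\rangle^{2}},\qquad
\rho(k_{\min})=\sqrt{\frac{2p}{\pi}}\sum_{k>k_{\min}}
\frac{P(k)\sqrt{k}}{\langle k\rangle},\qquad
\Lambda=\frac{k_{\max}\langle k\rangle\sqrt{p}}{P(K)},
\end{equation}
and we write $\rho=\rho(0)=\sqrt{2p/\pi k_{*}}$. Below, $c$ and $C$ are positive
numerical constants that may change from line to line. Neither they nor the
constants in $O(\cdot)$ depend on $P$, $k_{\max}$, $k_{\min}$, $p$, $K$, $m_{0}$
or $t$. We prove four statements, for $1\leq t\leq\infty$ and $P(K)>0$.

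(A) \emph{If $m_{0}>0$ and $\rho(k_{\min})\leq m_{0}^{2}/50$, then for
$K>k_{\min}$}
\begin{equation}
1-m(K,t)\leq C\min\{t,\Lambda\}\,e^{-cm_{0}^{4}K/p}.\label{A}
\end{equation}

(B) \emph{In random order, with $\epsilon=\sqrt{k_{*}/p}+\sqrt{k_{*}/K}$,
$T=\min\{t,\Lambda/(1-m_{0})^{2}\}$ and $Z$ a standard Gaussian variable,}
\begin{equation}
m(K,t)=m_{0}+m_{0}\sqrt{\frac{\pi k_{*}}{2p}}
\left(1-\E\left|m_{0}+Z\sqrt{p/K}\right|\right)
+O\!\left(\epsilon^{5/4}+Te^{-cK/k_{*}}\right).\label{B}
\end{equation}

(C) \emph{In random order with $m_{0}=1$, for every $p$,}
\begin{equation}
1-m(K,t)\leq C\sqrt{k_{*}/K}+C\min\{t,\Lambda\}\,e^{-cK/k_{*}}.\label{C}
\end{equation}

(D) \emph{For either schedule, and for any other rule that computes $x_{i}$ from
the couplings and initial state within a bounded distance of $i$, the overlap
is at most $m_{0}+\sqrt{2K/p}$.}

For a power law whose cutoff is at most a power of $K$, $\ln\Lambda$ is of order
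$\ln(Kp)$, so taking $t=\infty$ costs only a logarithm in the degree required.
Now fix $0<m_{0}<1$. In random order, (A) shows that large hubs recognize their
bits almost perfectly when $p\leq cm_{0}^{4}k_{*}$. For $p\gg k_{*}$, (B) shows
that they hardly improve on the initial state. Its two extremes are, to leading
order,
\begin{equation}
m\simeq m_{0}+m_{0}(1-m_{0})\sqrt{\frac{\pi k_{*}}{2p}}\quad(K\gg p),\qquad
m\simeq m_{0}\left(1-\sqrt{\frac{k_{*}}{K}}\right)\quad(k_{*}\ll K\ll p).
\label{limits}
\end{equation}
Even an arbitrarily large hub thus has only a probability
$m_{0}\sqrt{\pi k_{*}/2p}$ of correcting an error. The capacity in random order
is therefore of order $k_{*}$. Always $k_{*}\geq\langle k\rangle$, but for a
continuous power law with $\gamma>2$ and a large cutoff,
$k_{*}/\langle k\rangle=1+1/[4(\gamma-1)(\gamma-2)]$. Nothing singular happens
at $\gamma=3$.

The schedule removes this limitation. Since
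$\rho(k_{\min})\leq\sqrt{2p/\pi k_{\min}}$, the hubs-first schedule meets the
condition of (A) whenever $p\leq cm_{0}^{4}k_{\min}$. With the same network and
couplings, hubs of degree $K\sim k_{\min}$ then recognize of order $K$ patterns
after any fixed number of sweeps, and of order $K/\ln\Lambda$ after convergence.
By (D), no schedule can exceed order $K$.

To derive these results we first reduce the network to a tree. Influence
travels a distance $\ell$ in time $t$ only along a path of nodes updated in
succession, and the mean number of such paths ending at a given node is at most
$(k_{\max}t)^{\ell}/\ell!$. Since the network converges locally to a tree
\cite{vdH}, the limit $N\to\infty$ exists and may be computed there. A node of
degree $K$ is attached to $K$ independent branches, and a typical link joins
two independent branches. The root of a branch has degree $k$, counting its
parent, with probability $kP(k)/\langle k\rangle$. We replace $x_{i}$ by
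$x_{i}\xi_{i}^{1}$ and $w_{ij}$ by $w_{ij}\xi_{i}^{1}\xi_{j}^{1}$, so that the
correct state is $+1$. Let $v_{M}$ denote a sum of $M$ independent fair signs.
The couplings on the tree are now independent copies of $w=1+v_{p-1}$, and
$\Prob(w=u)=(1+u/p)\Prob(v_{p}=u)$. Hence $|w|$ is distributed as $|v_{p}|$,
$\E w^{2}=p$, and the mean of $w$ given $|w|$ is $w^{2}/p$.

Cut a branch from its parent and apply a time-dependent field $u$ to its root.
Call the state of the root at time $s$ $X_{s}[u]$, or $X_{s}(u)$ if $u$ is
constant. If a node has followed the trajectory $\phi$ before time $s$, its
field is exactly
\begin{equation}
h=\sum_{l=1}^{K}w_{l}X_{s}^{l}[w_{l}\phi].\label{cavity}
\end{equation}
This is the dynamic cavity construction \cite{Neri,KM}. For a prescribed $\phi$
the terms are independent. For independent, identically distributed terms with
$|Y_{l}|\leq3|w_{l}|$, Hoeffding's inequality for sub-Gaussian variables
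\cite{Vershynin} gives
\begin{equation}
\Prob\Bigl(\Bigl|\sum_{l=1}^{K}(Y_{l}-\E Y_{l})\Bigr|\geq K\delta\Bigr)
\leq2e^{-cK\delta^{2}/p}.\label{Hoeffding}
\end{equation}

A tree has no frustration. Multiply each spin $l$ of a branch by the product
$\sigma_{l}$ of the signs of the couplings between it and the root, giving a
fair random sign to a zero coupling. All couplings become nonnegative, and the
update rule becomes monotone. Thus $X_{s}[u]$ is nondecreasing in $u$ and in the
transformed initial spins $y_{l}=\sigma_{l}x_{l}(0)$. Put
\begin{equation}
\bar{X}_{s}=\tfrac{1}{2}[X_{s}(|w|)+X_{s}(-|w|)],\qquad
\chi_{s}=\tfrac{1}{2}[X_{s}(|w|)-X_{s}(-|w|)]\in\{0,1\},
\end{equation}
and let $g_{s}$ be the mean of $\bar{X}_{s}$ given the strength $|w|$ of the link
to the parent. The mean field per link on a node held at $\pm1$ separates into a
signal and a reaction:
\begin{equation}
F_{s}^{\pm}=\E[wX_{s}(\pm w)]=S_{s}\pm R_{s},\qquad
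S_{s}=\frac{\E[w^{2}g_{s}]}{p},\qquad R_{s}=\E[|w|\chi_{s}]\geq0.
\end{equation}

The signal is never negative. To see this, condition on the branch, its update
times and all coupling strengths, and generate the $y_{l}$ by broadcasting from
the root \cite{EKPS}. Each $\sigma_{l}$ copies its parent's value with
probability equal to the strength of their link divided by $p$, and is otherwise
a fresh fair sign. Each $y_{l}$ copies $\sigma_{l}$ with probability $m_{0}$, and
is otherwise a fresh fair sign. Changing $\sigma_{\mathrm{root}}$ from $+1$ to
$-1$, with the same random choices, can only lower $y$, and it produces the
distribution of $-y$. Since $\bar{X}_{s}$ is an odd, nondecreasing function of
$y$, we get $g_{s}\geq-g_{s}$. Hence $0\leq g_{s}\leq1$ and $0\leq S_{s}\leq1$.

We now compare the reaction with the energy. Let $e_{s}=\E[w_{ij}x_{i}(s)x_{j}(s)]$
for a typical link. No update lowers the sum of $w_{ij}x_{i}x_{j}$ over links, so
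$e_{s}$ is nondecreasing from $e_{0}=m_{0}^{2}$. The field that $j$ exerts on $i$
stays within $\pm|w|$, so $x_{i}(s)$ lies between $X_{s}^{i}(-|w|)$ and
$X_{s}^{i}(|w|)$, and likewise for $j$. If $\chi_{s}^{i}=\chi_{s}^{j}=0$ then
$x_{i}x_{j}=\bar{X}_{s}^{i}\bar{X}_{s}^{j}$. Otherwise
$\bar{X}_{s}^{i}\bar{X}_{s}^{j}=0$. In both cases
$wx_{i}x_{j}\leq w\bar{X}_{s}^{i}\bar{X}_{s}^{j}+|w|(\chi_{s}^{i}+\chi_{s}^{j})$.
The two branches are independent, and averaging gives the key inequality
\begin{equation}
e_{s}\leq\frac{\E[w^{2}g_{s}^{2}]}{p}+2R_{s}\leq S_{s}+2R_{s}.\label{key}
\end{equation}
For either schedule and at all times it follows that
\begin{equation}
F_{s}^{+}\geq\tfrac{1}{2}m_{0}^{2},\qquad
F_{s}^{\pm}\geq m_{0}^{2}-3R_{s},\qquad
R_{s}\geq\tfrac{1}{2}(e_{s}-1).\label{conseq}
\end{equation}

During the first sweep the reaction can also be bounded from above. We use the
elementary facts that $b_{M}=\max_{u}\Prob(v_{M}=u)$ is nonincreasing, that
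$\E|v_{M}|=Mb_{M-1}$, and that
$\sqrt{2/\pi(M+2)}\leq b_{M}\leq\sqrt{2/\pi M}$ by Wallis' inequalities. Since
$R_{s}$ depends only on the distribution of $|w|$, we have
$R_{s}=\E[v_{p}X_{s}(v_{p})]$ with $v_{p}=\eta_{1}+\dots+\eta_{p}$. A root that has
not been updated contributes nothing. Suppose that a root of degree $k$ and
initial state $z$ is updated at time $r\leq s\leq1$, when its children exert the
field $H$. By symmetry among the signs $\eta$, its contribution is
\begin{equation}
p\,\E[\eta_{1}\sgn(\eta_{1}+V)]=p\,\Prob(V\in\{0,-z\}),\qquad
V=H+\eta_{2}+\dots+\eta_{p},
\end{equation}
where $\sgn0=z$. If $n$ children have not yet been updated, $V$ contains an
independent term $v_{(n+1)(p-1)}$. This term has a fixed parity, so the
probability is at most the mean of $b_{(n+1)(p-1)}$. Each child is still waiting
with probability at least $1-r$, independently, so
$\E(n+1)^{-1}\leq1/[k(1-r)]$. By Jensen's inequality the contribution is at most
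$p\sqrt{2/[\pi(p-1)k(1-r)]}$. We integrate over $r$, average over $k>k_{\min}$,
and use $2(1-\sqrt{1-s})\leq s+s^{2}$ to obtain
\begin{equation}
R_{s}\leq(1+1/p)\,\rho(k_{\min})\,(s+s^{2})\leq3\rho(k_{\min})\,s
\qquad(s\leq1).\label{upper}
\end{equation}

In random order the energy supplies a matching lower bound. Updating a node in
state $z$ raises the sum of $w_{ij}x_{i}x_{j}$ by $|h|-zh$. Thus for $s\leq1$
\begin{equation}
e_{s}=m_{0}^{2}+\frac{2}{\langle k\rangle}\int_{0}^{s}\sum_{k}P(k)\,
\E\bigl[|h|-zh\bigr]\,dr,
\end{equation}
where $h$ is the field at time $r$ on a node of degree $k$ held at its initial
state $z$. By (\ref{upper}), $\E[zh]=k(m_{0}S_{r}+R_{r})\leq k(1+3\rho r)$. The
$n$ neighbors not yet updated contribute an independent symmetric term
$v_{n(p-1)}$ to $h$, with $\E n=k(1-r)$. Therefore
\begin{equation}
\E|h|\geq\E|v_{n(p-1)}|\geq k(1-r)(p-1)\,b_{k(p-1)-1}
\geq(1-r)(1-1/p)\sqrt{2kp/\pi}.
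\end{equation}
Since $\rho\leq p$, we find $e_{s}\geq m_{0}^{2}+2\rho s-4\rho s^{2}-4s$. A root
has been updated with probability $s$, so $|g_{s}-m_{0}|\leq2s$ and
$g_{s}^{2}\leq m_{0}^{2}+4s$. The first inequality in (\ref{key}) now gives
$R_{s}\geq\rho s-2\rho s^{2}-4s$. Together with (\ref{upper}), this yields
\begin{equation}
\bigl|F_{s}^{z}-m_{0}-z\rho s\bigr|\leq2\rho s^{2}+6s\qquad(s\leq1).\label{early}
\end{equation}
For $s\geq1/4$ we have $e_{s}\geq e_{1/4}\geq\rho/4-1$, and (\ref{conseq}) gives
$R_{s}\geq\rho/8-1$. Combining the two lower bounds,
\begin{equation}
R_{s}\geq\tfrac{1}{10}\rho\min\{s,1\}\qquad
\text{for all $s\geq0$, if $\rho\geq64$.}\label{late}
\end{equation}

Next we show that a hub holds the state it reaches in the first sweep. Suppose
that $z'F_{s}^{z'}\geq\delta>0$ for all $s\geq1$. Let $a$ be the probability that
a node of degree $K>k_{\min}$ starts in $z'$ and is still there at time 1.
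Condition on the initial state $z$ and first update time $\tau$ of such a node,
and assume that either $z=z'$ or $8R_{\tau}\leq\delta$. We claim that
\begin{equation}
\Prob(\text{the node is in $z'$ at time 1 and leaves it by time $t$})
\leq C\min\{t,\Lambda/a^{2}\}\,e^{-cK\delta^{2}/p}.\label{hold}
\end{equation}
Write $\beta=2e^{-cK\delta^{2}/p}$, and let $\phi$ equal $z$ before $\tau$ and $z'$
afterwards. A neighbor is updated at most once before $\tau$. If its
$\chi_{\tau}$ vanishes, its whole branch therefore evolves as if the node had
always been in $z'$. For $s\geq1$ the field (\ref{cavity}) thus obeys
\begin{equation}
z'h\geq U_{s}-2\sum_{l}|w_{l}|\chi_{\tau}^{l},\qquad
U_{s}=z'\sum_{l}w_{l}X_{s}^{l}(z'w_{l}),
\end{equation}
and the subtracted term can be omitted if $z=z'$. Otherwise its mean is at most
$K\delta/4$, and by (\ref{Hoeffding}) it is below $K\delta/2$ except with
probability $\beta$. It remains to show that $U_{s}>K\delta/2$ at each later
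update. Each fails with probability at most $\beta$, which proves (\ref{hold})
with the factor $t$.

To remove the dependence on $t$ we count flips by means of the energy, an idea
used in \cite{NNS}. Every flip raises the sum of $w_{ij}x_{i}x_{j}$ by at least 2,
so the mean number of flips per node never exceeds $\langle k\rangle\sqrt{p}/2$.
In particular $m(K,\infty)$ exists. Each flip is adjacent to at most $k_{\max}$
nodes, so a node of degree $K$ sees on average at most $\Lambda$ flips among its
neighbors. Divide $[1,\infty)$ into consecutive blocks, ending each when the
probability that $X_{s}(z'w)$ has flipped within it reaches $q=\delta^{2}/64p$. If
this never happens, the block is infinite and is the last. Throughout a block,
$U_{s}$ is at least its initial value minus twice the sum of $|w_{l}|$ over the
neighbors that flip in it. The mean of this lower bound is at least
$K(\delta-2\sqrt{pq})=3K\delta/4$. Hence $U_{s}>K\delta/2$ on the entire block
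except with probability $\beta$. Also, a finite block contains no flip of a
neighbor with probability $(1-q)^{K}\leq\beta$.

If there are at least $B$ finite blocks, then with probability at least
$a-2B\beta$ the actual node stays in $z'$ through the first $B$ of them and sees
$B$ or more flips. Thus $B(a-2B\beta)\leq\Lambda$. When $\beta\leq a^{2}/16\Lambda$
this is false for $B=\lceil3\Lambda/a\rceil\leq4\Lambda/a$. There are then at
most $4\Lambda/a$ blocks in all, and a union bound over them proves (\ref{hold}).
When $\beta>a^{2}/16\Lambda$, the bound (\ref{hold}) with the factor
$\Lambda/a^{2}$ is trivial.

Statement (A) now follows. By (\ref{conseq}) and (\ref{upper}), the mean field
per link at the first update is at least $m_{0}^{2}-9\rho(k_{\min})\geq
m_{0}^{2}/2$, whatever the initial state. By (\ref{Hoeffding}) this update is
correct except with probability $2e^{-cm_{0}^{4}K/p}$. We may assume that this
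is below $1/2$, so that $a\geq1/4$ for $z'=+1$. Since
$8R_{\tau}\leq24\rho(k_{\min})\leq m_{0}^{2}/2$, we can apply (\ref{hold}) with
$\delta=m_{0}^{2}/2$ to obtain (\ref{A}).

For (C), we have $F_{s}^{+}\geq\rho\min\{s,1\}/128$, by (\ref{conseq}) if
$\rho<64$ and by (\ref{late}) otherwise. Since $\rho^{2}/p=2/\pi k_{*}$, the first
update makes an error with probability at most
$\int_{0}^{1}2e^{-cs^{2}K/k_{*}}ds\leq C\sqrt{k_{*}/K}$. Again we may assume that
this is below $1/2$, and (\ref{hold}) with $z=z'=+1$ and $\delta=\rho/128$ gives
(\ref{C}).

For (B), the correction to $m_{0}$ in (\ref{B}) is $O(\epsilon)$, so we may assume
that $\epsilon$ is smaller than any fixed constant. Then $\rho\geq64$,
$1/\rho\leq C\epsilon$ and $K\rho^{2}/p\geq c/\epsilon^{2}$. Condition on the initial
state $z$. Let $H_{s}$ be the field at time $s\leq1$ on the node held at $z$, and
define $\theta$ and $D_{s}$ by
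\begin{equation}
\theta=-\frac{zH_{0}}{K\rho},\qquad\frac{zH_{s}}{K\rho}=s-\theta+D_{s}.
\end{equation}
The first update reverses the node exactly when $\tau<\theta-D_{\tau}$. By
(\ref{early}), $|\E D_{s}|\leq2s^{2}+6s/\rho$. Only updated neighbors contribute
to $H_{s}-H_{0}$, so the variance of $D_{s}$ is at most $4ps/K\rho^{2}$. For
$s\leq L=\epsilon^{7/8}$ it follows that $\E D_{s}^{2}\leq C\epsilon^{2}s$.

The events $s<\theta-D_{s}$ and $s<\theta$ can differ only if
$|s-\theta|\leq\epsilon^{5/4}$ or $|D_{s}|>\epsilon^{5/4}$. Integrated over $s\leq L$,
the probability of the first case is at most $2\epsilon^{5/4}$. By Chebyshev's
inequality that of the second is at most
$C\epsilon^{2}L^{2}/\epsilon^{5/2}=C\epsilon^{5/4}$. For $s>L$ we have
$|\E\theta|\leq1/\rho\leq s/2$, and for $L<s\leq1$ the bound (\ref{late}) gives
$zF_{s}^{z}\geq R_{s}-1\geq\rho s/20$. By (\ref{Hoeffding}) both events then have
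probability at most $2e^{-cs^{2}/\epsilon^{2}}$, whose integral over $s>L$ is
$O(\epsilon^{5/4})$. With $\theta^{+}=\max\{\theta,0\}$ we conclude that
\begin{equation}
\Prob(\text{reversal}\mid z)=\E[\theta^{+}\mid z]+O(\epsilon^{5/4})=O(\epsilon),
\label{flip}
\end{equation}
and that reversals with $\tau>L$ have probability $O(\epsilon^{5/4})$.

For all other histories we apply (\ref{hold}) to both signs $z'$, with
$\delta=\rho/20$. This is allowed because $z'F_{s}^{z'}\geq\rho/10-1\geq\delta$ for
$s\geq1$, and $8R_{\tau}\leq24\rho L\leq\delta$ for $\tau\leq L$. By (\ref{flip}),
$a\geq(1-m_{0})/4$. Later sweeps therefore change the overlap by only
$O(\epsilon^{5/4}+Te^{-cK/k_{*}})$. Finally, $2\theta^{+}=(|H_{0}|-zH_{0})/K\rho$, and
$H_{0}$ is independent of $z$ with mean $Km_{0}$. Up to the stated errors,
\begin{equation}
m(K,t)-m_{0}=-2\,\E[z\theta^{+}]=\frac{m_{0}}{\rho}
\left(1-\frac{\E|H_{0}|}{K}\right).
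\end{equation}
Here $H_{0}$ is the sum of the $K$ initial spins of the neighbors and an
independent $v_{K(p-1)}$. By the central limit theorem in the mean
\cite{Goldstein}, $v_{M}$ can be coupled to $\sqrt{M}Z$ with a mean absolute
difference bounded by a constant. Hence
$\E|H_{0}|/K=\E|m_{0}+Z\sqrt{p/K}|+O(K^{-1/2})$. Since
$1/(\rho\sqrt{K})\leq C\epsilon^{2}$, this proves (\ref{B}).

For (D) we return to the original variables and reveal all bits $\xi_{j}^{1}$
with $j\neq i$. On a tree, the only data that still depend on $\xi_{i}^{1}$ are
$x_{i}(0)$ and the $K$ couplings of $i$. These couplings are independent, with
distributions $(1\pm u/p)\Prob(v_{p}=u)$ under the two alternatives for
$\xi_{i}^{1}$. The Bhattacharyya coefficient for one coupling is
$\E\sqrt{1-v_{p}^{2}/p^{2}}\geq1-1/p$, so the coefficient $\mathcal{B}$ for all of
them is at least $1-K/p$. Their total variation distance is at most
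$\sqrt{1-\mathcal{B}^{2}}\leq\sqrt{2K/p}$, and $x_{i}(0)$ adds at most $m_{0}$. No
$\pm1$-valued function of the data has an overlap with $\xi_{i}^{1}$ larger than
this distance, which proves (D).

The field $KR_{s}$ is a dynamical counterpart of the Onsager reaction in spin
glasses \cite{TAP}, familiar as a retarded self-interaction in fully connected
nets \cite{GDM}. Self-feedback of hubs is also known to matter in the mean-field
theory of scale-free ferromagnets \cite{Merger}, and updating hubs preferentially
has been proposed for iterative algorithms \cite{Ohkubo}. In an overloaded memory
the feedback sets a deadline. By (\ref{early}) it overtakes the signal after a
fraction $m_{0}/\rho$ of the first sweep, and a wrong hub whose turn comes later
stays wrong. It also changes the meaning of the stability test. Setting $m_{0}=0$
in (\ref{flip}) shows that, for $p,K\gg k_{*}$, a hub loses a bit of a state that
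was never stored with probability close to $\frac{1}{2}\sqrt{k_{*}/K}$. By
(\ref{limits}), it loses a stored bit with the same probability when $p\gg K$.
Stability of the hubs alone is therefore not evidence of memory.

Our proofs cover uncorrelated networks with an arbitrary finite cutoff, with
$N\to\infty$ taken before $t\to\infty$. They do not include the degree
correlations of preferential attachment, and they locate the capacity only up to
factors depending on $m_{0}$. The simulations of \cite{MM} have $k_{*}\approx56$
and $p\lesssim50$, within the crossover region, where our bounds make no
numerical prediction. The results do imply that the advantage of hubs at much
higher loads depends on timing as well as on wiring. A well-connected unit, in a
neural or a social network, may be able to pool the independent evidence of its
neighbors only if it consults them before they have adapted to its own state.

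\end{document}
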